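# Nonlinear spatial patterns of desynchronization bursts at the onset of bubbling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear theory identifies the mode in which a network of nearly identical chaotic oscillators begins to burst, but not the size or shape of a developed burst. We treat the nonlinear problem near the onset of bubbling, for hyperbolic oscillators on any connected undirected network, when the critical Floquet multiplier is real. We prove that the bursts of almost every orbit are governed by an amplitude equation on the critical Laplacian eigenspace, interrupted by jumps that record homoclinic excursions. The coefficients come from master functions of a single oscillator. This gives the peak deviation of each node and sharp thresholds for large bursts. Two rules of the linear theory can fail near onset. On a ring, the second harmonic of the mismatch can set the phase of the bursts. Also, the safest arrangement of the oscillators can be one that maximizes the mismatch in the bursting mode.

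## I. INTRODUCTION

This paper concerns the size and shape of the bursts that interrupt synchronization in a network of nearly identical chaotic oscillators. We ask how far each node departs from the others in a developed burst, and whether the departure stays small at all.

The master stability function of Pecora and Carroll [1] splits the stability of synchronization into a problem for one unit and a problem for the spectrum of the network. An attractor that passes this test may still contain transversally unstable periodic orbits. A small mismatch then causes intermittent bursts, known as bubbling [2].

Restrepo, Ott and Hunt [3] evaluated the master stability function on such orbits. They argued, with support from simulations, that a burst has the shape of the unstable Laplacian eigenvector. They also proposed two rules: in a degenerate eigenspace the burst follows the projection of the mismatch, and bursts are best suppressed by making that projection small. Later work developed the linear equations with mismatch [4], proved persistence of synchronization under uniform transverse contraction [5], and tested bubbling criteria numerically [6]. Reference [6] leaves a normal form analysis for future study.

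Nonlinear effects have been studied in low-dimensional models. Venkataramani *et al.* [7] distinguished *soft* transitions, where the largest burst grows continuously, from *hard* ones, where large bursts appear at once. Zimin, Hunt and Ott [8] classified the transitions by the transverse bifurcation of one periodic orbit and derived scaling laws. González-Tokman and Hunt [9] proved scaling laws for the mean bursting time for a hyperbolic invariant manifold of codimension one, and discussed extensions. We take from these papers the use of a normal form at one periodic orbit, together with the scaling exponents. Amplitude equations with coefficients built from network eigenvectors are also familiar for bifurcations from steady states [10].

Here we determine the set of burst patterns itself, with its constants and with proofs. The coupling is mutual, and the critical eigenvalue may have any multiplicity. The normal form is not sufficient for this purpose. Excursions from the periodic orbit can reverse a pattern, and they enter the threshold for large bursts at leading order.

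In Sec. II we derive the amplitude equation. In Sec. III we state and prove the main theorem. Section IV works out examples with a simple eigenvalue, and Sec. V reexamines the two rules of Ref. [3]. Section VI gives conclusions and limitations.

## II. NONLINEAR MASTER FUNCTIONS AND BUBBLING

### A. The model

We use the model of Ref. [3],

$$\dot X_i=F(X_i,\mu_i)-g\sum_{j=1}^N G_{ij}H(X_j),\qquad X_i\in\mathbb R^d, \tag{1}$$

with $F$ and $H$ smooth. The matrix $G$ is symmetric, and its kernel is spanned by $\mathbf 1=(1,\dots,1)$. The scalar $\mu_i$ is the deviation of a parameter from its mean, so $\sum_i\mu_i=0$. The network is fixed, and constants may depend on it.

Write $F(z)=F(z,0)$, $Q=\partial_\mu F(\cdot,0)$ and $F_\alpha=F-\alpha H$. Let $P_\lambda$ be the orthogonal projection onto the eigenspace of $G$ with eigenvalue $\lambda$. Products of vectors in $\mathbb R^N$ are taken node by node, and $\zeta\otimes u$ is the network state $(u_i\zeta)_i$. The mean $\bar X$ and the deviations $\eta_i=X_i-\bar X$ obey

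$$\begin{aligned}
\dot{\bar X}&=F(\bar X)+O(|\eta|^2+|\mu|^2),\\
P_\lambda\dot\eta&=DF_{g\lambda}(\bar X)P_\lambda\eta+Q(\bar X)\otimes P_\lambda\mu+O(|\eta|^2+|\mu|^2).
\end{aligned}\tag{2}$$

Let $Y_\alpha(t',t)$ be the propagator of $\dot y=DF_\alpha(z(t))y$ along an orbit of $\dot z=F(z)$. We make three assumptions.

**(H1)** The isolated unit has a transitive hyperbolic attractor $\Lambda$, which contains no equilibrium and is not a single periodic orbit.

**(H2)** There are a periodic orbit $\gamma\subset\Lambda$ of period $T$, a coupling $g_c$ and an eigenvalue $\lambda_*\ne0$ with the following property. For $\alpha_*=g_c\lambda_*$, the matrix $Y_{\alpha_*}(T,0)$ along $\gamma$ has a simple eigenvalue $\omega=\pm1$, and its other eigenvalues lie inside the unit circle.

**(H3)** There are $C,c>0$ such that, along every orbit in $\Lambda$ and for $t'\ge t$,

$$\|Y_{\alpha_*}(t',t)\|\le C\exp\Big(-c\int_t^{t'}\!\operatorname{dist}(z,\gamma)\Big),\qquad
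\|Y_{g_c\lambda}(t',t)\|\le Ce^{-c(t'-t)}\quad(\lambda\ne0,\lambda_*).$$

Thus $\gamma$ is strictly the first orbit to lose transverse stability, which is the usual picture of the onset of bubbling [7,11].

These assumptions can be met on every connected network with positive weights. Take $H(X)=X$, any hyperbolic attractor with one unstable direction, and any periodic orbit $\gamma$ in it, with unstable exponent $\chi$. Let $f\ge0$ be smooth and vanish exactly on $\gamma$, and let $S=\int f\,dt$ along an orbit segment of duration $t$. Passages near $\gamma$ converge and diverge exponentially. Hence the logarithm of the expansion is at most $\chi t+C(1+S)$, and $\int\operatorname{dist}(z,\gamma)\,dt\le C(1+S)$. Replacing $F$ by $F/(1+kf)$ changes that logarithm by a bounded amount and adds $kS$ to the duration. For large $k$, (H1)–(H3) hold with $\alpha_*=\chi$ and with $\lambda_*$ the smallest nonzero eigenvalue.

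We use the following standard facts [12,13].

- A complete pseudo-orbit near $\Lambda$ with errors $\varepsilon$ is followed within $O(\varepsilon)$ by an orbit of $\Lambda$, its *shadow*, after a time change of slope $1+O(\varepsilon)$.
- For small $\varepsilon$ the shadow is unique.
- Homoclinic points are dense in the unstable manifold $W^u(\gamma)\subset\Lambda$.
- The forward orbit of any open piece of an unstable manifold is dense in $\Lambda$.

### B. The amplitude equation

Let $P=P_{\lambda_*}$, and let $E$ be its range. Along $\gamma(\theta)$, let $\phi(\theta)$ and $\psi(\theta)$ be the critical Floquet solution and its adjoint, with $\psi\cdot\phi=1$. Both are multiplied by $\omega$ after one period. Angle brackets denote the average over $2T$. All derivatives below are evaluated on $\gamma$, and $F_*=F_{\alpha_*}$. Define

$$q=\tfrac12\langle\psi\cdot D^2F_*(\phi,\phi)\rangle,\qquad b=\langle\psi\cdot Q\rangle .$$

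Let $w_\alpha$ and $y_\alpha$ be $T$-periodic solutions of

$$w_\alpha'=DF_\alpha w_\alpha+\tfrac12D^2F_\alpha(\phi,\phi)-\nu_\alpha\gamma',\qquad y_\alpha'=DF_\alpha y_\alpha+Q .$$

Here $\nu_\alpha=0$ for $\alpha\neq0$, and $\nu_0$ is the unique constant for which $w_0$ exists. Any choice of $w_0$ will do. The two new master functions are

$$\begin{aligned}
\Gamma(\alpha)&=\big\langle\psi\cdot\big[\tfrac16D^3F_*(\phi,\phi,\phi)+D^2F_*(\phi,w_\alpha)-\nu_\alpha\phi'\big]\big\rangle,\\
\Theta(\alpha)&=\big\langle\psi\cdot\big[DQ\,\phi+D^2F_*(\phi,y_\alpha)\big]\big\rangle .
\end{aligned}\tag{3}$$

They do not depend on the network, which enters through

$$\Gamma_G=\sum_\lambda\Gamma(g_c\lambda)P_\lambda,\qquad\Theta_G=\sum_{\lambda\ne0}\Theta(g_c\lambda)P_\lambda .$$

When $\omega=1$, the term $\lambda=\lambda_*$ is omitted.

We introduce a small parameter $h>0$ and set

$$g=g_c+h^{m-1}\kappa,\qquad\mu=h^na,\qquad\sigma=-\kappa\lambda_*\langle\psi\cdot DH\,\phi\rangle,$$

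with $\kappa\in\mathbb R$ and $a\in\mathbb R^N$ fixed. To leading order, $h^{m-1}\sigma$ is the master stability function $\Psi_\gamma(g\lambda_*)$ of the orbit $\gamma$. The exponents $m,n$ and a vector field $V$ on $E$ are as follows.

| Case | Condition | $m$ | $n$ | $V(u)$ |
|---|---|---|---|---|
| transcritical | $\omega=1$ | 2 | 2 | $\sigma u+P(qu^2+ba)$ |
| pitchfork | $\omega=1$, $Pu^2=0$ on $E$ | 3 | 3 | $\sigma u+P(u\,\Gamma_Gu^2+ba)$ |
| flip | $\omega=-1$ | 3 | 2 | $\sigma u+P(u\,\Gamma_Gu^2+u\,\Theta_Ga)$ |

The part of $V$ of degree $m$ is $\nabla W$. Here $W=\frac q3\sum_iu_i^3$ in the first case, and $W=\frac14u^2\cdot\Gamma_Gu^2$ in the other two.

Let $p=\gamma(0)$. Consider the section on which $\bar X$ lies in a hyperplane through $p$ transverse to $\gamma$, and let $\Pi$ be its return map near $p\otimes\mathbf 1$.

**Lemma 1.** *The map $\Pi$ has a local center manifold, parametrized by $U\in E$ and of class $C^5$ in $(U,h)$. With $\delta=|U|+h$, on this manifold*

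$$\bar X=p+O(\delta^2),\qquad\eta=\phi(0)\otimes U+O(\delta^2), \tag{4}$$

$$\Pi:\ U\mapsto\omega\big[U+Th^mV(U/h)\big]+O(\delta^{m+1}). \tag{5}$$

*In the flip case the error in (5) is $O(|U|\delta^3)$, and*

$$\eta=\phi(0)\otimes U+\sum_{\lambda\ne0}y_{g_c\lambda}(0)\otimes P_\lambda\mu+O(|U|^2+\delta^3). \tag{6}$$

*Proof.* At $h=0$, the center space of $D\Pi$ is $\phi(0)\otimes E$. Treating $h$ as a variable gives a center manifold. Its Taylor expansion can be computed from any manifold that is invariant to the required order [14]. We seek one of the form

$$X=\gamma(\theta)\otimes\mathbf 1+\phi(\theta)\otimes U+\sum_{j=2}^m\xi_j(\theta,U,h).$$

Here $\xi_j$ is homogeneous of degree $j$ in $(U,h)$, and $\xi_j(\theta+T,U,h)=\xi_j(\theta,\omega U,h)$.

Equation (1) is equivalent to $P_\lambda\dot X=P_\lambda F_{g\lambda}(X,\mu)$ for all $\lambda$, with $F_{g\lambda}$ acting node by node. Each coefficient of $P_\lambda\xi_j$ therefore solves an equation $x'=DF_{g_c\lambda}x+f$, with $f$ periodic or antiperiodic. An obstruction arises only if this parity matches a Floquet multiplier. For $\lambda=0$ it is removed by a correction to $\dot\theta$. For $\lambda=\lambda_*$ it is removed by the term $\langle\psi\cdot f\rangle$ in $\dot U$.

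At degree two the forcing is $\frac12D^2F_{g_c\lambda}(\phi,\phi)\otimes P_\lambda U^2$. To this we add $Q\otimes P_\lambda\mu$ if $n=2$, and $-h\kappa\lambda DH\phi\otimes P_\lambda U$ if $m=2$. This gives the transcritical field.

In the other cases there is no obstruction at $\lambda_*$ in degree two. We get $\dot\theta=1+\nu_0\overline{U^2}+O(\delta^3)$ and

$$\xi_2=\sum_\lambda w_{g_c\lambda}\otimes P_\lambda U^2+\sum_{\lambda\ne0}y_{g_c\lambda}\otimes P_\lambda\mu,$$

where the second sum is present only in the flip case. The forcing of degree three at $\lambda_*$ is the projection $P$ of

$$\tfrac16D^3F_*(\phi,\phi,\phi)\otimes U^3+D^2F_*(\phi\otimes U,\xi_2)-\nu_0\overline{U^2}\,\phi'\otimes U-h^2\kappa\lambda_*DH\phi\otimes U,$$

plus that of $Q\otimes\mu$ (pitchfork) or $DQ\,\phi\otimes(U\mu)$ (flip). Pair this with $\psi$, average, and use $U^3=U\sum_\lambda P_\lambda U^2$. The result is $\dot U=h^mV(U/h)$.

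The manifold meets the section at $\theta=O(\delta^2)$, and the return time is $T+O(\delta^2)$. This proves (4)–(6). In the flip case, the implicit function theorem gives a fixed point $U=O(h^4)$. Moving it to the origin makes the error in (5) vanish at $U=0$, so that error is $O(|U|\delta^3)$. ∎

Fix a small neighborhood $\mathcal N$ of $p\otimes\mathbf 1$ in the section, and extend $U$ to a coordinate on it. The directions normal to the center manifold are hyperbolic. Hence a point that is preceded and followed by $L$ consecutive returns in $\mathcal N$ lies within $O(e^{-cL})$ of that manifold. Take $L$ to be a large multiple of $\ln(1/h)$, and call such a point a *deep return*. At a deep return, (4)–(6) hold with an additional error $O(h^{10})$. A maximal sequence of consecutive deep returns is a *visit*.

### C. Homoclinic gains

Let $z$ be an orbit in $W^u(\gamma)$, so that $z(t)-\gamma(t+\theta_-)\to0$ as $t\to-\infty$. The convergence is exponential and $Y_{\alpha_*}$ is bounded. Hence there is a unique solution $\phi_z$ of $\dot y=DF_*(z)y$ with $\phi_z(t)-\phi(t+\theta_-)\to0$ as $t\to-\infty$.

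If $z\neq\gamma$ is homoclinic, with forward phase $\theta_+$, then (H2) gives

$$\phi_z(t)-\rho(z)\,\phi(t+\theta_+)\to0\qquad(t\to+\infty)$$

for a number $\rho(z)$, which we call the *gain* of $z$. Let $J$ be the closure of the set of gains. Let $Z$ be the closure of the set of all vectors $\phi_z(t)$ with $z\subset W^u(\gamma)$. In the flip case the signs depend on the choice of $\theta_\pm$, and we include both. The sets $J$ and $Z$ are compact and independent of the network.

**Lemma 2.** $0\in J\subset(-1,1)$.

*Proof.* By (H3), gains tend to zero along homoclinic orbits that spend a long time away from $\gamma$. Such orbits exist by density, so $0\in J$.

Every homoclinic orbit leaves a fixed neighborhood of $\gamma$, so $\int\operatorname{dist}(z,\gamma)\ge c_0>0$. Join $k$ copies of a segment of $z$ that extends a time $t$ in both directions, with matching phases. The shadow has accuracy $O(e^{-ct})$ over a duration $O(kt)$. As $t\to\infty$, its propagator therefore maps $\phi$ to $\pm\rho^k\phi+o(1)$. By (H3), $|\rho|^k\le Ce^{-cc_0k}$ for all $k$. Hence $|\rho|\le e^{-cc_0}$. ∎

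## III. SPATIAL PATTERNS OF THE BURSTS

A *path* is a solution of

$$\dot u=V(u)\quad\text{with finitely many jumps}\quad u\mapsto\rho u,\ \ \rho\in J, \tag{7}$$

that starts at $u=0$. The times and gains of the jumps are arbitrary. The time in (7) is the slow time $h^{m-1}t$.

In the flip case the origin is an equilibrium, and we must specify how the mismatch starts a burst. Fix an orbit $z_0\subset\Lambda$ leading from another periodic orbit $\gamma_0$ to $\gamma$. Let $y_{z_0}$ be the solution of $\dot y=DF_*(z_0)y+Q(z_0)$ that is bounded in the past, and put

$$I=\lim_{t\to\infty}\psi(t+\theta_+)\cdot\big[y_{z_0}(t)-y_{\alpha_*}(t+\theta_+)\big].$$

The limit exists because $z_0$ converges exponentially and $y_{z_0}$ grows at most linearly. It is a nonzero linear functional of $Q$. We consider the following condition.

**(H4)** The largest eigenvalue $\beta$ of the symmetric operator $B=DV(0)$ is positive and simple. Its unit eigenvector $v$ satisfies $v\cdot a\neq0$, and $I\neq0$.

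If (H4) holds in the flip case, paths may also start on the *strong unstable curve*. This curve consists of the two solutions of $\dot u=V(u)$ with $e^{-\beta t}u(t)\to\pm v$ as $t\to-\infty$.

Let $\mathcal R$ be the closure of the set of points on paths. A *trap* is a bounded open set $\mathcal D\subset E$ containing $0$ such that $\overline{\mathcal D}$ is mapped into $\mathcal D$ by every jump and by the flow of $V$ for all positive times. In the flip case we also require $\mathcal D=-\mathcal D$. Let $\mathcal U_r$ be the closed $r$-neighborhood of the synchronous attractor $\Lambda\otimes\mathbf 1$. "Almost every" refers to Lebesgue measure on $\mathbb R^{Nd}$.

**Theorem.** *Assume (H1)–(H3) and one of the three cases of Sec. II B.*

*(a) For every trap $\mathcal D$ there is $c_{\mathcal D}>0$ such that, for small $h$, every orbit starting in $\mathcal U_{c_{\mathcal D}h}$ stays within $O(h)$ of $\Lambda\otimes\mathbf 1$ forever. All limit points of $\eta(t)/h$ as $t\to\infty$ lie within $O(h\ln(1/h))$ of $Z\otimes\overline{\mathcal D}$.*

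*(b) There is $r>0$ with the following property. Let $\zeta\in Z$, $u\in\mathcal R$ and $\varepsilon>0$. For small $h$, along almost every orbit that stays in $\mathcal U_r$, the function $\eta(t)/h$ has a limit point within $\varepsilon$ of $\zeta\otimes u$.*

*(c) Suppose that $\mathcal R$ is unbounded and*

$$\limsup_{u\in\mathcal R,\ |u|\to\infty}W(u)/|u|^{m+1}>0. \tag{8}$$

*Then there is $r>0$, independent of $h$, such that for small $h$ almost every orbit starting in $\mathcal U_r$ leaves it.*

Suppose in particular that $\mathcal R$ is bounded and that each of its neighborhoods contains a trap. Parts (a) and (b) then show that, for almost every orbit starting in $\mathcal U_{h^2}$,

$$\{\text{limit points of }\eta(t)/h\}\ \longrightarrow\ Z\otimes\mathcal R\qquad(h\to0) \tag{9}$$

in the Hausdorff metric, uniformly in the orbit. We say that the bursts are *small* in the situation of (a), and *large* in that of (c).

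### A. Motion between deep returns

Put $\mathbf Y=\sum_{\lambda\ne0}Y_{g_c\lambda}\otimes P_\lambda$.

**Lemma 3.** *Fix $K$. Consider a time interval that starts at $t_0$ and has no deep return in its interior. Suppose that $|\eta|\le Kh$ on it and $\operatorname{dist}(\bar X(t_0),\Lambda)\le Kh$. Then $\bar X(t)=z(\tau(t))+O(h)$ for an orbit $z\subset\Lambda$, and on this interval*

$$\eta(t)=\mathbf Y(\tau(t),\tau(t_0))\,\eta(t_0)+O(h^2L),\qquad\|\mathbf Y(\tau',\tau)\|\le C_0e^{-c(\tau'-\tau)/L}, \tag{10}$$

*with $C_0$ independent of $K$. Moreover:*

*(i) If $t_0$ is a deep return with coordinate $U$, we may take $z\subset W^u(\gamma)$, and $\eta(t)=\phi_z(\tau(t))\otimes U+O(h^2L)$.*

*(ii) If the interval runs from the end of one visit to the start of the next, we may take $z\ne\gamma$ homoclinic. The new coordinate is $\rho(z)U+O(h^2L)$.*

*Proof.* By (2), $\bar X$ is a pseudo-orbit with errors $O(h^2)$. Extend it backward by an orbit in $\Lambda$ and forward by the isolated flow. At an endpoint that is a deep return, extend it by $\gamma$ instead, which (4) permits. The errors are $O(h)$, so there is a shadow $z$ with accuracy $O(h)$ and $\dot\tau=1+O(h)$.

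If $z$ spent a time $CL$ in a small fixed neighborhood of $\gamma$, with $C$ large, a deep return would occur in the middle of that time. Every subinterval of length $CL$ therefore contributes a fixed positive amount to the integral in (H3). This proves the bound on $\mathbf Y$.

We have $g-g_c=O(h)$, $\mu=O(h^2)$ and $\eta=O(h)$. In the time $\tau$, the equation for $\eta$ in (2) is thus the linear equation along $z$ with a forcing $O(h^2)$. Variation of constants gives (10).

In (i), the whole past of $z$ is within $O(h)$ of $\gamma$. So $z$ lies in the local unstable manifold, and $\phi_z(\tau(t_0))=\phi(0)+O(h)$ for a suitable choice of $\theta_-$. Now use (4) and (10).

In (ii), the same argument applies to the future of $z$, and gives $\psi(0)\cdot\phi_z=\rho(z)+O(h)$ at the right endpoint. By (4), the coordinate there is $P(\psi(0)\cdot\eta)+O(h^2)$. Finally, $z\ne\gamma$ because the orbit leaves $\mathcal N$ between two visits while $\eta=O(h)$. ∎

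### B. Confinement: proof of (a)

Choose $K>C_0(1+\max_{u\in\overline{\mathcal D}}|\phi(0)\otimes u|)$, and follow the orbit until $|\eta|$ first equals $Kh$. Write $u=U/h$ at deep returns. By (10), the first visit starts with $u\in\mathcal D$ if $c_{\mathcal D}$ and $h$ are small.

During a visit, (5) says that $\omega^ku_k$ is an Euler scheme for $\dot u=V(u)$, with step $Th^{m-1}$ and local error $O(h^m)$. Over one unit of slow time it differs from the flow by $O(h)$. The time-one map of the flow sends $\overline{\mathcal D}$ to a compact subset of $\mathcal D$. A visit that starts in $\mathcal D$ therefore stays within $O(h)$ of $\overline{\mathcal D}$, however long it lasts.

By Lemma 3(ii), the next visit starts within $O(hL)$ of the compact set $J\overline{\mathcal D}\subset\mathcal D$, and hence in $\mathcal D$. By induction, every deep return has $u$ within $O(h)$ of $\overline{\mathcal D}$. Equation (10) now shows that $|\eta|$ never reaches $Kh$, and Lemma 3 keeps $\bar X$ within $O(h)$ of $\Lambda$.

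After the first deep return, Lemma 3(i) places $\eta/h$ within $O(hL)$ of $Z\otimes\overline{\mathcal D}$. If there is no deep return, (10) gives $\limsup|\eta|/h=O(hL)$, and $0\in Z\otimes\overline{\mathcal D}$. ∎

### C. Typical orbits follow every itinerary

The mean $\bar X$ feels the deviations $\eta$, so we cannot treat it as a typical orbit of $\Lambda$. We use instead a theorem of Alves and Pinheiro [15], in the following form. Let $\mathcal K$ be a compact, forward invariant set of positive volume for a $C^2$ diffeomorphism $f$. Suppose that $\bigcap_{k\ge0}f^k(\mathcal K)$ has a dominated splitting whose dominating bundle is uniformly expanded. Then this intersection contains a local strong unstable disc.

**Lemma 4.** *Let $r$ be small and $h\le r$. For almost every orbit that stays in $\mathcal U_r$, and for every orbit $z\subset\Lambda$, the limit set of the former contains a complete orbit whose mean is shadowed by $z$ with accuracy $O(r)$.*

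*Proof.* At $h=0$, the unstable bundle of $\Lambda$ is expanded along $\Lambda\otimes\mathbf 1$. Growth in the complementary invariant bundle is bounded, by (H1) and (H3). This dominated splitting persists on the set of complete orbits in $\mathcal U_r$.

The mean of every forward orbit in $\mathcal U_r$ has a shadow in $\Lambda$, with accuracy and time distortion at most $C_1r$. Fix a nonempty open set $O\subset\Lambda$. Let $\mathcal K$ be the set of points whose forward orbit stays in $\mathcal U_r$ and has such a shadow that misses $O$. This set is compact and forward invariant.

Suppose that $\mathcal K$ has positive volume. Applying the cited theorem to the time-one map gives a small strong unstable disc $\Delta_0$ of complete orbits whose shadows miss $O$. These orbits stay close together in the past, so their shadows lie in one local weak unstable manifold of $\Lambda$. Intersecting with a local section gives a map from $\Delta_0$ to a disc of the same dimension. The map is continuous because shadows are unique.

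It is also injective. Suppose that two points have the same image, and follow them until their distance in the leaf first equals $r_1$, where $r\ll r_1\ll1$. Their difference then has length of order $r_1$ and is nearly parallel to the unstable bundle. But both points have followed one orbit of $\Lambda$. Their time lag varied continuously, and so remained $O(r_1)$. Their difference is therefore parallel to the flow up to $O(r_1^2+r)$, which is a contradiction.

By invariance of domain, the image is open in the unstable manifold. Some shadow must then enter $O$, contrary to the choice of $\Delta_0$. So $\mathcal K$ and all its preimages have volume zero.

Let $O$ run through a countable base. For almost every orbit in $\mathcal U_r$, the shadow enters every open set at arbitrarily late times. Taking a limit along times at which it approaches $z(0)$ proves the lemma. ∎

### D. Realization of the patterns: proof of (b)

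First consider paths from $0$. By approximation, we may assume that $u$ ends a path with positive waiting times $t_0,\dots,t_l$ and actual gains $\rho(z_1),\dots,\rho(z_l)$. We may also assume that $\zeta$ is a value of $\phi_{z_{l+1}}$ for a homoclinic orbit $z_{l+1}$.

Prescribe the following itinerary. Arrive along $z_0$. For $j=0,\dots,l$, make $\lfloor t_j/(Th^{m-1})\rfloor$ turns near $\gamma$ and then follow $z_{j+1}$. Afterwards stay near $\gamma$ forever. The pieces fit with errors that vanish as $h\to0$, so the itinerary has a shadow in $\Lambda$. By Lemma 4, the limit set of almost every orbit in $\mathcal U_r$ contains a complete orbit $X$ that follows the itinerary with accuracy $O(r)$. It suffices to find the desired pattern on $X$.

In the remote past, near $\gamma_0$, the propagator $\mathbf Y$ contracts exponentially by (H3). There the equation for $\eta$ differs from the linear one along $z_0$ by $O(r|\eta|+h^2)$. For small $r$, variation of constants gives $\eta=O(h^2)$ on a half-line. On that half-line $\bar X$ is within $O(h^2)$ of $\Lambda$, so Lemma 3 applies from then on. The first visit starts with $U/h=O(hL)$.

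For small $r$, each prescribed stay near $\gamma$ is a visit, apart from $O(L)$ turns. These turns take a vanishing amount of slow time. For large $L$, the excursions contain no deep returns. By uniqueness of shadows, the homoclinic orbit given by Lemma 3(ii) for the $j$th excursion is $z_j$. None of these requirements on $r$ depends on the path.

The estimates of Sec. III B now show that $U/h$ follows the path with error $o(1)$. Lemma 3(i), applied to the last excursion, gives a time at which $\eta/h=\zeta\otimes u+o(1)$.

It remains to reach the strong unstable curve in the flip case. Before the first visit we have $\eta=O(h^2L)$, and the shadow is $z_0$. Keeping the forcing term in (2), the same variation of constants gives

$$P\eta=h^2y_{z_0}\otimes Pa+O(h^3L^2).$$

By (6), the first visit starts with $U=\pm h^2(I\,Pa+o(1))$.

Let $t_k=kTh^2$ be the slow time during this visit. Put $U_k=(-1)^kh^2e^{\beta t_k}\tilde u_k$ and $s=t_k-\beta^{-1}\ln(1/h)$. We use the improved error in Lemma 1. While $|\tilde u|$ and $s$ are bounded above, $\tilde u_k$ is an Euler scheme for

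$$\frac{d\tilde u}{ds}=(B-\beta)\tilde u+e^{2\beta s}\nabla W(\tilde u),$$

with error $O(h)$ per unit of slow time. The accumulated error is $O(h\ln(1/h))$.

The linear flow of $B-\beta$ has norm at most one and converges to the projection onto $v$. The factor $e^{2\beta s}$ is integrable at $-\infty$. By Gronwall's inequality, $\tilde u$ therefore converges, locally uniformly in $s$, to the solution with $\tilde u(-\infty)=\pm I(v\cdot a)v$. By (H4) this limit is nonzero, and $e^{\beta s}\tilde u(s)$ traces a branch of the strong unstable curve.

A suitable length of the first stay thus reaches any given point of that branch, and the rest of the argument is unchanged. Either overall sign can be obtained by adding one turn. ∎

### E. Large bursts: proof of (c)

Put $S(U)=W(U)/|U|^{m+1}$. On the unit sphere of $E$, the polynomial $W$ has finitely many critical values. Choose an interval $[c_1,c_2]$, with $0<c_1<c_2$, that contains none of them and lies below the upper limit in (8).

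For $K_0h\le|U|\le r_0$, Eq. (5) says that a deep return changes $U$, apart from the factor $\omega$, by

$$T\nabla W(U)+O\big((K_0^{-1}+r_0)|U|^m\big).$$

The factor $\omega$ is harmless, since $W$ is even when $\omega=-1$. Take $K_0$ large and $r_0$ small. Then $S$ changes by less than $c_2-c_1$ in one step. It increases whenever it lies in $[c_1,c_2]$, because the tangential part of $\nabla W$ is there at least a constant times $|U|^m$. So the inequality $S\ge c_1$ persists. Since $U\cdot\nabla W=(m+1)W$, each step then increases $|U|$ by at least $c|U|^m$, until $|U|>r_0$.

Choose $r\ll r_0$. By (8), some path ends at a point with $|u|>2K_0$ and $S(u)>c_2$. Use the itinerary of Sec. III D for this path, but omit the last excursion. If a set of positive measure stayed in $\mathcal U_r$, some complete orbit in $\mathcal U_r$ would follow this itinerary. All its late returns would be deep, so it would reach $|U|>r_0$. This is impossible in $\mathcal U_r$. ∎

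## IV. EXAMPLES

In this section $\lambda_*$ is simple, with unit eigenvector $v$. We write $u=xv$ and $b_1=b\,v\cdot a$.

### A. Transcritical onset

Suppose that $q_1=q\sum_iv_i^3$ and $b_1$ are nonzero, and choose the sign of $v$ so that $q_1>0$. The amplitude equation is

$$\dot x=\sigma x+q_1x^2+b_1 .$$

Let $\rho_-=-\min J$. By Lemma 2, $0\le\rho_-<1$. This number is the strongest reversal that one excursion can produce.

Let $b_1>0$. If $\sigma>-2\sqrt{q_1b_1}$, the solution from $0$ blows up, and the bursts are large by (c). If $\sigma<-2\sqrt{q_1b_1}$, it tends to the smaller positive zero $x_1$, and $\mathcal R=[-\rho_-x_1,x_1]$.

Let $b_1<0$. There are now zeros $x_1<0<x_2$. The solution from $0$ tends to $x_1$, and a jump carries it as far as $\rho_-|x_1|$. If this exceeds $x_2$, the path blows up and the bursts are large. If it is less than $x_2$, then $\mathcal R=[x_1,\rho_-|x_1|]$. The relations $|x_1|x_2=|b_1|/q_1$ and $|x_1|-x_2=\sigma/q_1$ locate the boundary between these cases.

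In both bounded cases, small $\varepsilon$-neighborhoods of $\mathcal R$ are traps, so (9) holds. To express the result in the original variables, put

$$\Delta=qb\Big(\sum_iv_i^3\Big)\Big(\sum_iv_i\mu_i\Big).$$

To leading order, the bursts are small for $\Psi_\gamma(g\lambda_*)<\Psi_c$ and large for $\Psi_\gamma(g\lambda_*)>\Psi_c$, where

$$\Psi_c=\begin{cases}-2\sqrt\Delta,&\Delta>0,\\[2pt]\big(\rho_-^{-1/2}-\rho_-^{1/2}\big)\sqrt{|\Delta|},&\Delta<0.\end{cases} \tag{11}$$

If $\Delta<0$ and $\rho_-=0$, there is no threshold on the scale $\sqrt{|\Delta|}$.

Large bursts can therefore occur while all periodic orbits of the identical system are transversally stable. They can also be absent after $\gamma$ has become unstable. For $\Delta<0$ and $\rho_->0$, the normal form alone would miss the transition.

The hub mode of a star, $v\propto(N-1,-1,\dots,-1)$, has $\sum_iv_i^3\neq0$ for $N\ge3$. The sum vanishes whenever a symmetry of the network reverses $v$. This happens for two oscillators, and for the localized mode of Ref. [3] on a ring with one doubled link.

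### B. Pitchfork and flip onsets

Put

$$\ell=\sum_\lambda\Gamma(g_c\lambda)\,|P_\lambda v^2|^2,\qquad\beta=\sigma+v^2\cdot\Theta_Ga. \tag{12}$$

In the pitchfork case, $\dot x=\sigma x+\ell x^3+b_1$. We assume $b_1\ne0$ and choose the sign of $v$ so that $b_1>0$. In the flip case, $\dot x=\beta x+\ell x^3$, and we assume $I\,v\cdot a\ne0$.

If $\ell>0$, the transition is hard. By (c), the bursts are large for $\sigma>-3(\ell b_1^2/4)^{1/3}$ in the pitchfork case, and for $\beta>0$ in the flip case. Below these values $V$ is negative at some $x>0$. The interval $(-x,x)$ is then a trap, so the bursts are small.

If $\ell<0$, the transition is soft. Let $x_*$ be the unique positive zero of $V$, assuming $\beta>0$ in the flip case. Then $x_*\in\mathcal R$, and every interval $(-x_*-\varepsilon,x_*+\varepsilon)$ is a trap. For almost every orbit starting in $\mathcal U_{h^2}$, parts (a) and (b) give the peak deviation of each node:

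$$\limsup_{t\to\infty}|X_i(t)-\bar X(t)|=h\Big(x_*\,|v_i|\,\max_{\zeta\in Z}|\zeta|+o(1)\Big). \tag{13}$$

For the localized mode of Ref. [3], this proves at leading order that the peaks decay away from the doubled link exactly as the eigenvector does.

Both signs of $\ell$ occur. In the example of Sec. II A, add to $H$ a term that is cubic in the distance from $\gamma$ and supported in a thin tube. Its derivative is at most $\varepsilon\operatorname{dist}(\cdot,\gamma)$, so (H3) persists by Gronwall's inequality. Since $\phi$ is transverse to $\gamma$ there, such a term can shift $\Gamma$ by any constant.

For two oscillators, (12) gives $\ell=\Gamma(0)/2$. Units with $\omega=1$, $\Gamma(0)<0$ and $q\neq0$ thus have a soft transition when coupled in a pair. On a network with $\sum_iv_i^3\ne0$, the same units obey (11).

## V. EFFECTS OF THE MISMATCH PATTERN

### A. The phase of bursts on a ring

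On a uniform ring the eigenvalues are $\lambda_k=4\sin^2(\pi k/N)$. Let $\lambda_*=\lambda_k$, with neither $3k$ nor $4k$ divisible by $N$. Write

$$u_j=\operatorname{Re}\big(Ae^{2\pi ijk/N}\big),\qquad a^{(l)}=\frac2N\sum_ja_je^{-2\pi ijlk/N}.$$

The vector $u^2$ contains only the harmonics $0$ and $2k$, so $Pu^2=0$. Put $\ell'=\frac12\Gamma(0)+\frac14\Gamma(g_c\lambda_{2k})$. Projecting onto the harmonic $k$ gives

$$\dot A=(\sigma+\ell'|A|^2)A+b\,a^{(1)}\qquad(\omega=1), \tag{14}$$

$$\dot A=(\sigma+\ell'|A|^2)A+\tfrac12\Theta(g_c\lambda_{2k})\,a^{(2)}\bar A\qquad(\omega=-1). \tag{15}$$

We take $\ell'<0$ and assume that the mismatch terms are nonzero. After a rotation of $A$, the mismatch coefficient is a positive number $\chi$. Write $A=A_1+iA_2$, and let $x_*$ be the positive zero on the real axis.

For (14), suppose that no excursion reverses the sign, so $J\subset[0,1)$. Then $\mathcal R=[0,x_*]$. The sets $\{|A|<x_*+\varepsilon,\ |A_2|<\varepsilon(A_1+\varepsilon)\}$ are traps for small $\varepsilon$. Indeed, $|A|$ decreases on the circular part of the boundary. On the straight parts, $|A_2|-\varepsilon A_1$ has derivative $\varepsilon[\varepsilon(\sigma+\ell'|A|^2)-\chi]<0$. By (9), the bursts have the phase of $ba^{(1)}$. This proves the phase rule of Ref. [3] for fully developed bursts in this case.

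For (15) the outcome is different. The equations are

$$\dot A_1=(\sigma+\chi+\ell'|A|^2)A_1,\qquad\dot A_2=(\sigma-\chi+\ell'|A|^2)A_2 .$$

Let $|\sigma|<\chi$ and assume (H4). Then $\mathcal R=[-x_*,x_*]$ with $x_*^2=(\sigma+\chi)/|\ell'|$, and the sets $\{|A|<x_*+\varepsilon,\ |A_2|<\varepsilon\}$ are traps. Undoing the rotation, (9) shows that every burst of size comparable to $h$ has, asymptotically,

$$\arg A=\tfrac12\arg\big[\Theta(g_c\lambda_{2k})\,a^{(2)}\big]\pmod\pi . \tag{16}$$

The first harmonic of the mismatch starts the burst, through (H4). The second harmonic splits the degenerate growth rate and so fixes the phase.

For $\sigma\ge\chi$, the largest bursts still obey (16). To see this, let $R=x_*+\varepsilon$. On the ellipse $A_1^2+(1+c)A_2^2=R^2$, half the time derivative of the left side is

$$(\sigma+\chi+\ell'R^2)R^2+\big[c|\ell'|R^2-2\chi(1+c)\big]A_2^2 .$$

This is negative for a small fixed $c>0$, so these ellipses bound traps. As $\varepsilon\to0$, they meet $\{|A|\ge x_*\}$ only near $\pm x_*$.

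Equation (16) does not conflict with the simulation in Ref. [3], which was run far from onset.

### B. Arranging the oscillators

Suppose that the values $\mu_i$ are known and not all zero, and that the oscillators may be permuted. Let $\lambda_*$ be simple. At a pitchfork onset, reducing $|v\cdot\mu|$ lowers the peak (13) or delays the hard transition, as Ref. [3] would suggest.

At a transcritical onset, the threshold (11) is a nonincreasing function of $\Delta$. The best arrangement makes $\Delta$ as negative as possible. By the rearrangement inequality, this is done by sorting the $\mu_i$ in the order opposite to that of $qb(\sum_jv_j^3)v_i$. The average of $\Delta$ over all permutations is zero, so its minimum is negative. Aligning the mismatch with the bursting mode, with the right sign, thus postpones large bursts by an amount at least of order $|\mu|^{1/2}$.

At a flip onset, (12) shows that bursts begin when $\Psi_\gamma(g\lambda_*)=-\mu\cdot\Theta_Gv^2$, to leading order. The onset is delayed most by sorting the $\mu_i$ in the order opposite to that of $(\Theta_Gv^2)_i$.

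## VI. CONCLUSIONS

Near the onset of bubbling, the bursts of the nonlinear network (1) are governed by the finite-dimensional system (7). Its traps confine all orbits that start close to synchrony. Almost every orbit that stays near synchrony reproduces all of its paths, and paths that escape as in (8) force large bursts.

The description keeps the separation on which the master stability function rests. The oscillator supplies $q$, $b$, $\Gamma$, $\Theta$, $J$ and $Z$, and the network supplies its eigenspaces. From these we obtained the threshold (11), the criterion (12), the peak deviations (13) and the phase (16).

The results are asymptotic near onset and assume a hyperbolic attractor, so they do not apply rigorously to the Rössler system of Ref. [3]. We have not treated complex critical multipliers or noise. The theorem concerns infinite observation times and gives no estimate of the waiting time, which is long near onset [8,9]. Whether an orbit returns to synchrony after a large burst depends on the dynamics far from the synchronous attractor.
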